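\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\bR{\mathbb{R}}
\def\ve{\varepsilon}

\begin{document}

\title{Uniqueness in law for SPDEs with $\alpha$-stable L\'evy noise and H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation
$$Lu(t,x)=\sigma(u(t,x))\dot Z(t,x), \quad t>0,\ x\in\cO,$$
where $L$ is a second-order parabolic operator, $\cO$ is $\bR^d$ or a smooth bounded domain, and $\dot Z$ is a strictly $\alpha$-stable space-time white noise, possibly skewed. We prove that there is a weak solution, unique in law, whenever $\sigma$ is bounded, bounded away from zero and H\"older continuous of some positive order, however small. Certain unbounded coefficients are also allowed, and no monotonicity is required. The result holds in every dimension and for every $\alpha\in(0,2)$ with $\alpha<1+2/d$. This is the whole range in which the heat equation with additive noise has a random field solution. The main step is an estimate of Schauder type for the effect of one extra jump on the law of the future noise. It rests on two facts: a local perturbation acts mainly through finitely many of its moments, and these moments are smoothed by the small jumps that occur nearby.
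\end{abstract}

\section{Introduction}

Stable noise is a natural model for a forcing that acts through rare and violent impulses. An equation driven by such a noise is useful only if it determines the law of its solution. In finite dimensions this requires very little of the coefficient: it is enough that it be non-degenerate and H\"older continuous (see \cite{SV79} for diffusions and \cite{komatsu84,bass88} for jump processes). In this article we show that the same is true for parabolic SPDEs with stable white noise.

We consider the equation
\begin{equation}\label{eq}
Lu(t,x)=\sigma(u(t,x))\dot Z(t,x),\quad t>0,\ x\in\cO,
\end{equation}
with a bounded Borel initial condition $u_0$. Here $\cO$ is either $\bR^d$ or a bounded domain with smooth boundary, in which case Dirichlet conditions are imposed. The noise $Z$ is strictly $\alpha$-stable, with
\begin{equation}\label{range}
0<\alpha<2,\qquad \alpha<1+\frac2d .
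\end{equation}
Its skewness is arbitrary, except that it is symmetric when $\alpha=1$. We make the following assumptions on the Green function $G$ of $L$ and on $\sigma$.

\begin{itemize}
\item[(G)] $G$ is continuous on $(0,\infty)\times\cO\times\cO$ and smooth in $(t,y)$. For each $T>0$, each $j\geq0$ and each multi-index $m$, there are $C,c>0$ such that
$$|\partial_t^j\partial_y^mG(t,x,y)|\leq Ct^{-(d+2j+|m|)/2}e^{-c|x-y|^2/t},\quad 0<t\leq T.$$
\item[(H)] $\inf\sigma>0$, and there are $\beta\in(0,\alpha\wedge1)$ and $C_\sigma>0$ such that
$$|\sigma(u)^\alpha-\sigma(v)^\alpha|\leq C_\sigma|u-v|^\beta,\quad u,v\in\bR.$$
\end{itemize}

Every bounded H\"older function with positive infimum satisfies (H). Put $h_0(t,x)=\int_\cO G(t,x,y)u_0(y)dy$. A {\bf weak solution} of \eqref{eq} is a predictable field $u$, defined on some filtered probability space carrying a noise $Z$, such that $\sup_{t\leq T,x\in\cO}E|u(t,x)|^\beta<\infty$ for all $T$ and
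\begin{equation}\label{mild}
u(t,x)=h_0(t,x)+\int_0^t\int_\cO G(t-s,x,y)\sigma(u(s,y))Z(ds,dy)\quad\mbox{a.s.}
\end{equation}
for all $t>0$, $x\in\cO$. The moment condition is automatic when $\sigma$ is bounded. Our main result (Theorem \ref{main}) states that, under \eqref{range}, (G) and (H), {\em a weak solution exists and its law is unique}. It also gives a linear bound for the change in the law caused by an error in the coefficient. Condition \eqref{range} cannot be relaxed, since it is already necessary for the heat equation with $\sigma=1$ (Section 3 of \cite{balan14}).

The random field theory of \eqref{eq} was developed by Balan \cite{balan14}, who constructed the stochastic integral and solved the equation on bounded domains for Lipschitz $\sigma$. Chong \cite{chong17} proved existence on $\bR^d$ for such coefficients. Berger, Chong and Lacoin \cite{BCL23} proved existence and uniqueness for $\sigma(u)=u$ and a noise with positive jumps.

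Less is known for non-Lipschitz coefficients. For a noise with positive jumps, Mueller \cite{mueller98} and Mytnik \cite{mytnik02} constructed solutions with $\sigma(u)=u^\delta$. When $\alpha>1$ and $\delta=1/\alpha$, the solution is the density of a superprocess, and its law is unique by duality. Maitra \cite{maitra21} extended uniqueness in law to $\delta\in(1/\alpha,1)$ in dimension one. Also in dimension one, Yang and Zhou \cite{YZ17} proved pathwise uniqueness for non-decreasing coefficients in a restricted range of H\"older exponents. For symmetric noise with $\alpha>1$ on an interval, Jim\'enez \cite{jimenez26} recently proved weak existence for continuous coefficients. We know of no earlier uniqueness theorem for \eqref{eq} that covers general H\"older coefficients.

The closest results concern Gaussian white noise in dimension one. There, pathwise uniqueness holds for H\"older exponents above $3/4$ \cite{MP11} and at $3/4$ \cite{LXY26}. Below this value even uniqueness in law can fail if $\sigma$ has a zero \cite{MMP14}. For non-degenerate $\sigma$, Han proved uniqueness in law for exponents above $2/3$ in \cite{han26a}, and for all positive exponents in \cite{han26b}; see \cite{BP12} for an earlier perturbative approach. Our theorem is the counterpart of \cite{han26b} for stable noise. The stable case presents two obstacles. A drift added to a pure jump noise makes its law singular, so there is no Cameron--Martin space with which to correct a perturbation. Moreover, each jump adds a Dirac mass to the solution, so the equation cannot be localized to bounded values of $u$.

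We now describe the method. Set
\begin{equation}\label{exponents}
\gamma=\frac{d+2}{\alpha},\qquad \eta=\gamma-d .
\end{equation}
In a parabolic box of radius $R$, a typical large jump has size $R^\gamma$ and moves the solution by about $R^\eta$. Condition \eqref{range} says that $\eta>0$ and $2\gamma>d+2$. By scaling, the coefficient affects only the intensity of the jumps. Following the perturbation idea of Stroock and Varadhan, we therefore try to show that inserting a jump of size $z$ has an effect on the future whose second differences are $O(|z|^{\alpha+\ve})$.

Two observations give this bound. First, a perturbation of size $R^\gamma$ whose moments vanish up to a high order is felt only near its box, where it changes the intensity by about $R^{\eta\beta}$. Second, because $\sigma$ is bounded below, a fixed fraction of the small jumps in the box can be split off as an independent noise, and the moments of this noise have a smooth joint density. Together they yield an inequality between two scales, which we iterate in the manner of Campanato \cite{campanato65}.

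The argument does not apply to coefficients that vanish, to the fractional Laplacian or to the wave equation, and it says nothing about pathwise uniqueness.

The plan of the article is the following.
\begin{itemize}
\item Section \ref{s-noise} collects the facts that we need about the noise and about integrals with respect to its jumps.
\item Section \ref{s-trunc} introduces an equation in which the coefficient acts on only finitely many jumps, and proves a perturbation formula for it.
\item Section \ref{s-reg} contains the regularity estimate, with a constant that does not depend on the truncation.
\item Section \ref{s-main} gives the main result, some examples, and the proofs of uniqueness and existence.
\item Appendix \ref{s-app} contains two lemmas on second differences.
\end{itemize}

\section{The noise and its jumps}\label{s-noise}

All filtrations satisfy the usual conditions. Let $\bR_*=\bR\setminus\{0\}$ and
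$$\nu(dz)=\big(c_+1_{\{z>0\}}+c_-1_{\{z<0\}}\big)|z|^{-1-\alpha}dz,$$
where $c_\pm\geq0$, $c_++c_->0$, and $c_+=c_-$ if $\alpha=1$. Let $N$ be an $(\cF_t)$-Poisson random measure on $\bR_+\times\cO\times\bR_*$ with intensity $ds\,dy\,\nu(dz)$. The noise $Z$ is obtained by integrating $z$ against $N$. All jumps are compensated if $\alpha>1$, none if $\alpha<1$, and those with $|z|\leq1$ if $\alpha=1$.

The integral of a predictable field $H$ is constructed in Section 4 of \cite{balan14}, following \cite{GM83}. It satisfies $P(|\int H\,dZ|>r)\leq Cr^{-\alpha}E\int|H|^\alpha dsdy$ for all $r>0$, and hence
\begin{equation}\label{stable-moment}
E\Big|\int H\,dZ\Big|^q\leq C_q\Big(E\int|H|^\alpha dsdy\Big)^{q/\alpha},\quad 0<q<\alpha .
\end{equation}

Dividing $\sigma$ by its infimum and multiplying $Z$ by the same number changes only $c_\pm$. We may therefore assume that $\inf\sigma=1$, and we write $a=\sigma^\alpha$.

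Fix $T>0$ and let $\cO_T=[0,T]\times\cO$. We set $G(t,x,y)=0$ for $t\leq0$, and $G_{t,x}(s,y)=G(t-s,x,y)$. A function is {\em admissible} if it belongs to $L^r(\cO_T)$ for every $r\in(0,1+2/d)$. By (G), the functions $G_{t,x}$ are admissible, with norms bounded uniformly in $(t,x)\in\cO_T$.

Let $\Pi$ be an integer-valued random measure on $\cO_T\times\bR_*$, in the sense of \cite{JS03}, with compensator $\ell(s,y,z)\,ds\,dy\,\nu(dz)$. Suppose that $\ell(s,y,z)\leq A(s,y)$ with $\sup_{\cO_T}EA<\infty$, and that $\ell$ is even in $z$ if $\alpha=1$. We write $\widehat\Pi$ for the compensated measure. For admissible $\varphi$, let $I_\Pi(\varphi)$ be the integral of $z\varphi(s,y)$ against $\Pi$, with the same convention for compensation as above. The Burkholder--Davis--Gundy inequality gives, for $q\in[1,2]$ and predictable $H$,
\begin{equation}\label{BDG}
E\sup_{t\leq T}\Big|\int_{\{s\leq t\}}H\,d\widehat\Pi\Big|^q\leq C_q\,E\int|H|^q\ell\,dsdy\,\nu(dz).
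\end{equation}

\begin{lemma}\label{l-moment}
Fix $p\in(\alpha,2\wedge(1+2/d))$, with $p\leq1$ if $\alpha<1$. Let $p'=\beta$ if $\alpha\leq1$, and $p'=1$ if $\alpha>1$. Then
\begin{align*}
E|I_\Pi(\varphi)|^\beta\leq{}& C\Big(E\int_{|z|\leq1}|z\varphi|^p\ell\,dsdy\,\nu(dz)\Big)^{\beta/p}\\
&+C\Big(E\int_{|z|>1}|z\varphi|^{p'}\ell\,dsdy\,\nu(dz)\Big)^{\beta/p'},
\end{align*}
and the right-hand side is finite.
\end{lemma}

\noindent{\bf Proof:} Split the integral at $|z|=1$. A compensated part is estimated by \eqref{BDG}. For an uncompensated part the relevant exponent is at most $1$, and we use the subadditivity of the corresponding power. Jensen's inequality concludes the argument. The integrals are finite because $p'<\alpha<p$. $\Box$

\medskip
Let $K\geq1$ be predictable, with $\sup_{\cO_T}EK^\alpha<\infty$, and let $\Pi$ be the image of $N$ under $(s,y,z)\mapsto(s,y,K(s,y)z)$. By the scaling property of $\nu$,
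\begin{equation}\label{image}
\ell=K^\alpha\qquad\mbox{and}\qquad \int\varphi K\,dZ=I_\Pi(\varphi).
\end{equation}

We also need an integral that is defined path by path. Let $m_j=\int_{|z|>2^{-j}}z\,\nu(dz)$ if $\alpha>1$, and $m_j=0$ otherwise. Put
\begin{equation}\label{pairing}
\langle\Pi,\varphi\rangle=\lim_{j\to\infty}\Big(\int_{|z|>2^{-j}}z\varphi\,d\Pi-m_j\int_{\cO_T}\varphi\,dsdy\Big)
\end{equation}
when the limit exists, and $\langle\Pi,\varphi\rangle=0$ otherwise. Suppose that $\ell=1$ and $\varphi$ is admissible. By the estimates above and the Borel--Cantelli lemma, the limit exists a.s.\ for all the functions $\varphi1_{(t,T]}$, uniformly in $t$. Thus \eqref{pairing} is a.s.\ additive over time intervals, even when their endpoints are random. This remains true under any equivalent probability measure.

\section{The truncated equation}\label{s-trunc}

In this section and the next, we fix a real function $g\in C_c^\infty((0,T)\times\cO)$ and an integer $n\geq1$. We put $a_n=a\wedge n$. This function satisfies the H\"older bound in (H) with the same constant.

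We want the coefficient to act only on the jumps that are not too small. When $\alpha>1$, this has to be done without creating a drift. Let $\kappa=(2^{\alpha-1}-1)^{-1}$ if $\alpha>1$, and $\kappa=0$ otherwise. Define
$$\vartheta_\ve(z)=1_{\{|z|>\ve\}}-\kappa1_{\{\ve/2<|z|\leq\ve\}},\qquad
\theta_n(y,z)=1_{\{|y|\leq n\}}\frac1J\sum_{j=1}^J\vartheta_{2^{-n-j}}(z),$$
where $J=\lceil2\kappa n\rceil+1$. The function $\theta=\theta_n$ is even in $z$, and its support has finite $dy\,\nu(dz)$-measure. Moreover,
\begin{equation}\label{theta}
-\frac1{2n}\leq\theta\leq1,\qquad \theta(y,z)=1\ \mbox{ if }|y|\leq n,\ |z|>2^{-n},
\end{equation}
and $\int z\theta(y,z)\nu(dz)=0$ if $\alpha>1$.

Let $b$ be a predictable field on $(t,T]\times\cO$ with values in $[1,n]$. We say that $\Pi$ has {\em rate} $b$ if its compensator has density
$$\ell(s,y,z)=1+(b(s,y)-1)\theta(y,z).$$
Note that $1/2\leq\ell\leq b$. For $t\leq s\leq s'\leq T$, define
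$$\Lambda_{s,s'}(b)=\exp\Big(-\int_s^{s'}\!\!\int_\cO\int_{\bR_*}(\ell-1)\,\nu(dz)dydr\Big)\prod_{(r,y,z)\in\Pi,\ s<r\leq s'}\ell(r,y,z).$$
If $N_\theta$ is the number of points of $\Pi$ at which $\theta\neq0$, then $|\log\Lambda_{s,s'}(b)|\leq C_n(1+N_\theta)$. This justifies the integrability of all such factors below.

We use Girsanov's theorem, together with the fact that a point measure with compensator $ds\,dy\,\nu(dz)$ is Poisson (Theorems III.3.17 and II.4.8 of \cite{JS03}). If $\Pi$ is Poisson with this intensity under $Q$, then it has rate $b$ under $\Lambda_{t,T}(b)Q$. Conversely, if it has rate $b$ under $P$, then it is Poisson under $\Lambda_{t,T}(b)^{-1}P$. Since $\theta$ does not contribute to the compensating drift, a measure with rate $b$ satisfies
\begin{equation}\label{same}
\langle\Pi,\varphi\rangle=I_\Pi(\varphi)\quad\mbox{a.s.}
\end{equation}

A {\em state} is a pair $S=(h,c)$, where $c\in\bR$ and $h$ is a Borel function on $\cO_T$, defined up to null sets. The function $h$ records the contribution of the past to the solution, and $c$ records the past noise tested against $g$. States form a vector space, which is Polish for local convergence in measure. A finite signed measure $\mu$ on $\cO_T$ defines the state
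$$[\mu]=(G\mu,\mu(g)),\qquad G\mu(s,x)=\mu(G_{s,x}).$$
We write $\|\mu\|$ for its total variation.

Given a state $S=(h,c)$ at time $t$ and a point measure $\Pi$, we define the state $S_s=(h_s,c_s)$ at time $s\in[t,T]$ by
$$h_s(r,x)=h(r,x)+\langle\Pi,G_{r,x}1_{(t,s]}\rangle,\qquad c_s=c+\langle\Pi,g1_{(t,s]}\rangle .$$
We call $v=h_T$ the {\em field started from $(t,S)$}. It is predictable, because $G_{r,x}$ vanishes from time $r$ onwards. With $\Pi$ Poisson under $Q$, let
\begin{equation}\label{def-F}
F_t(S)=E_Q\big[\Lambda_{t,T}(a_n(v))\,e^{ic_T}\big].
\end{equation}
Under $\Lambda_{t,T}(a_n(v))Q$, the measure $\Pi$ has rate $a_n(v)$, so $v$ solves a truncated form of \eqref{mild}. The function $F$ is jointly Borel, $|F|\leq1$, and $F_T(h,c)=e^{ic}$. Finally, put
$$\cD_t(S,y)=\int_{\bR_*}\big\{F_t(S+z[\delta_{(t,y)}])-F_t(S)\big\}\theta(y,z)\,\nu(dz).$$

\begin{lemma}\label{l-duhamel}
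Suppose that $\Pi$ has rate $b$ under $P$, with respect to some filtration. Let $v$ be the field started from $(t,S)$. Then, for $t\leq t'\leq T$,
$$EF_{t'}(S_{t'})-F_t(S)=E\int_t^{t'}\!\!\int_\cO\big(b(s,y)-a_n(v(s,y))\big)\cD_s(S_s,y)\,dyds .$$
\end{lemma}

\noindent{\bf Proof:} Let $Q=\Lambda_{t,T}(b)^{-1}P$ and $\bar a=a_n(v)$. By the additivity of \eqref{pairing} and the strong Markov property of $\Pi$ under $Q$,
\begin{equation}\label{markov}
E_Q\big[\Lambda_{\tau,T}(\bar a)e^{ic_T}\,\big|\,\cF_\tau\big]=F_\tau(S_\tau)
\end{equation}
for every stopping time $\tau$ with values in $[t,T]$. Hence the process
$$H_s=\Lambda_{t,s}(b)\Lambda_{s,T}(\bar a)e^{ic_T}$$
satisfies $E_QH_s=EF_s(S_s)$.

The path $s\mapsto H_s$ jumps only at the finitely many points $(s,y,z)$ of $\Pi$ at which $\theta\neq0$. The jump there is
$$\Lambda_{t,s-}(b)\,(b-\bar a)(s,y)\,\theta(y,z)\,\Lambda_{s,T}(\bar a)e^{ic_T}.$$
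Between these times the path is absolutely continuous, with derivative $-H_s\iint(b-\bar a)\theta\,\nu(dz)dy$.

We apply \eqref{markov} at the successive jump times, where $S_s=S_{s-}+z[\delta_{(s,y)}]$, and then use the compensation formula. The $Q$-expectation of the sum of the jumps in $(t,t']$ is
$$E_Q\int_t^{t'}\Lambda_{t,s}(b)\iint(b-\bar a)\,\theta\,F_s(S_s+z[\delta_{(s,y)}])\,\nu(dz)dy\,ds.$$
By \eqref{markov} at fixed times, the absolutely continuous part contributes the same expression with $F_s(S_s+z[\delta_{(s,y)}])$ replaced by $-F_s(S_s)$. Adding the two terms proves the lemma. $\Box$

\medskip
For a parameter $\lambda\geq1$, to be chosen later, let
$$w(t,y)=e^{\lambda(T-t)}(1+|y|)^{-d-1},\qquad M=\sup_{t,S,y}\frac{|\cD_t(S,y)|}{w(t,y)}.$$
The number $M$ is finite, since $F$ is bounded and $\theta$ vanishes for $|y|>n$ and for small $z$. We will use repeatedly that
\begin{equation}\label{weight}
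w(s,x)\leq e^{-\lambda(s-t)}(1+|x-y|)^{d+1}w(t,y),\quad s\geq t .
\end{equation}

\begin{lemma}\label{l-compare}
For any states $S$ and $S'=(h',c')$,
$$|F_t(S+S')-e^{ic'}F_t(S)|\leq C_\sigma M\int_t^T\!\!\int_\cO|h'(s,x)|^\beta w(s,x)\,dxds .$$
\end{lemma}

\noindent{\bf Proof:} Let $v$ be the field started from $(t,S)$, and let $\Pi$ have rate $b=a_n(v)$, as in \eqref{def-F}. The field started from $(t,S+S')$ is $v+h'$, and $EF_T(S_T+S')=e^{ic'}F_t(S)$. Apply Lemma \ref{l-duhamel} to $S+S'$ with $t'=T$, and use (H). $\Box$

\section{The regularity estimate}\label{s-reg}

The purpose of this section is to prove the following result.

\begin{theorem}\label{t-reg}
There exist $\lambda\geq1$ and $M_0<\infty$ such that $M\leq M_0$ for every $n$.
\end{theorem}

The constants below may depend on $d,\nu,\cO,G,T,g,\beta$ and $C_\sigma$. They never depend on $n$ or $\lambda$.

For $(t,y)\in\cO_T$ and $0<r\leq1$, consider the box
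$$B_r(t,y)=\{(s,x)\in\cO_T;\ t-r^2\leq s\leq t,\ |x-y|\leq r\}.$$
The quantity that we estimate is
$$\Theta(r)=\sup\frac{|F_t(S+[\mu])+F_t(S-[\mu])-2F_t(S)|}{w(t,y)} .$$
The supremum is over all $(t,y)\in\cO_T$, all states $S$, and all signed measures $\mu$ on $B_r(t,y)$ with $\|\mu\|\leq r^\gamma$. We begin with a rough bound.

\begin{lemma}\label{l-rough}
For any finite signed measure $\mu$ on $B_1(t,y)$,
$$|F_t(S+[\mu])-F_t(S)|\leq C(1+M/\lambda)\|\mu\|^\beta w(t,y).$$
In particular, $\Theta(r)\leq C(1+M)$ for all $r\leq1$.
\end{lemma}

\noindent{\bf Proof:} By (G), $\int_\cO|G\mu(s,x)|e^{|x-y|}dx\leq C\|\mu\|$ for $s\in(t,T]$. H\"older's inequality gives
$$\int_\cO|G\mu(s,x)|^\beta(1+|x-y|)^{d+1}dx\leq C\|\mu\|^\beta .$$
By \eqref{weight}, the integral in Lemma \ref{l-compare} is therefore at most $C\lambda^{-1}\|\mu\|^\beta w(t,y)$. Also $|e^{i\mu(g)}-1|\leq C\|\mu\|^\beta$. This last term vanishes unless $y$ lies in a fixed bounded set, on which $w$ is bounded below. $\Box$

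\subsection{Reduction to finitely many moments}

We use two properties of $\cO$. Any two points $x,x'\in\cO$ are joined by a path in $\cO$ of length at most $C|x-x'|$. Also, there are $R_0,c_0\in(0,1)$ such that, for $y\in\cO$ and $R\leq R_0$, the set $\cO\cap B(y,R)$ contains a ball $B(y_1,c_0R)$.

Fix $(t,y)\in\cO_T$ and $R\leq R_0$, with $t'=t+R^2/2\leq T$. Put
$$B=B_R(t',y),\qquad W=(t,t']\times B(y_1,c_0R).$$
Then $B$ contains $W$ and $B_{R/2}(t,y)$. In the rescaled coordinates $((s-t)/R^2,(x-y_1)/R)$, the set $W$ becomes $W_1=(0,1/2]\times B(0,c_0)$, and $B$ lies in a fixed bounded set.

Fix an integer $k$ with $k\beta>2d+3$. Let $P_1,\ldots,P_l$ be the monomials of degree less than $k$ in the rescaled coordinates. They are linearly independent on $W_1$. Hence there are signed measures $e_1,\ldots,e_l$ on $W$ with $e_i(P_j)=\delta_{ij}$ and $\|e_i\|\leq C$. We set
$$e(\zeta)=R^\gamma\sum_{i=1}^l\zeta_ie_i,\quad\zeta\in\bR^l .$$

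Let $\Pi^1$ be a Poisson measure on $W\times\{0<|z|\leq R^\gamma\}$ with intensity $\frac14ds\,dx\,\nu(dz)$. We call
$$\xi(\varphi)=\int z\varphi\,d\widehat\Pi^1$$
the {\em local noise}. We define $G\xi$ and $[\xi]$ in the same way as for measures, choosing a predictable version of $G\xi$. If $\chi=\xi+\mu$, or $\chi=\mu$, where $\mu$ is a signed measure on $B$, we write
$$V(\chi)=R^{-\gamma}\big(\chi(P_1),\ldots,\chi(P_l)\big),\qquad \chi^\sharp=\chi-e(V(\chi)).$$
Thus $\chi^\sharp$ annihilates all polynomials of degree less than $k$. Since $\gamma\alpha=d+2$, the law of
$$X=V(\xi)$$
does not depend on $t$, $y$ or $R$.

\begin{lemma}\label{l-local}
Let $\mu$ be a signed measure on $B$ with $\|\mu\|\leq R^\gamma$, and let $\chi=\xi+\mu$. Then each of the quantities
$$E\int_t^{t'}\!\!\int_\cO|G\chi|^\beta w\,dxds,\qquad E\int_{t'}^T\!\int_\cO|G\chi^\sharp|^\beta w\,dxds,\qquad E|\chi^\sharp(g)|$$
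is at most $CR^{d+2+\eta\beta}w(t,y)$.
\end{lemma}

\noindent{\bf Proof:} {\em Step 1.} For bounded $\varphi$, the isometry property gives
$$E\xi(\varphi)^2\leq CR^{d+2}R^{\gamma(2-\alpha)}\sup_B|\varphi|^2=CR^{2\gamma}\sup_B|\varphi|^2 .$$
It follows that $E|V(\chi)|\leq C$ and
\begin{equation}\label{bounded-test}
E|\chi(\varphi)|\leq CR^\gamma\sup_B|\varphi|,\qquad E|\chi^\sharp(\varphi)|\leq CR^\gamma\inf_{\deg P<k}\ \sup_B|\varphi-P| .
\end{equation}
By Taylor's formula, $E|\chi^\sharp(g)|\leq CR^{\gamma+k}$. This quantity vanishes unless $y$ lies in a fixed bounded set. Since $\gamma+k\geq d+2+\eta\beta$, the third bound follows.

For the two integrals, put $\varrho(s,x)=|s-t|^{1/2}+|x-y|$. We split the domain according to whether $\varrho\leq AR$ or $\varrho>AR$, where $A$ is a large constant depending only on $\cO$.

{\em Step 2. The region $\varrho\leq AR$.} Choose $q$ with $\alpha\vee1<q<2\wedge(1+2/d)$. By \eqref{BDG} and (G),
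$$E|G\xi(s,x)|^q\leq CR^{2-d(q-1)}R^{\gamma(q-\alpha)}=CR^{q\eta}.$$
For any signed measure $\mu'$ on $B$, (G) also gives $\int_{\varrho\leq AR}|G\mu'|\,dxds\leq CR^2\|\mu'\|$. We apply this to $\mu$ and to $e(V(\chi))$. The region has volume at most $CR^{d+2}$, and $2+\gamma=d+2+\eta$, so
$$E\int_{\varrho\leq AR}\big(|G\chi|+|G\chi^\sharp|\big)dxds\leq CR^{d+2+\eta}.$$
By H\"older's inequality and \eqref{weight}, this region contributes at most $CR^{d+2+\eta\beta}w(t,y)$ to either integral.

{\em Step 3. The region $\varrho>AR$.} Suppose first that $t<s\leq t'$. Then $s$ exceeds the time coordinate of any point of $B$ by at most $R^2$, while $x$ is at distance at least $\varrho/2$ from its space coordinate. The Gaussian bound gives
$$\sup_B|G_{s,x}|\leq CR^k\varrho^{-d-k}.$$

Suppose next that $s>t'$. Every point of $B$ is joined to $(t,y)$ by a path in $\cO_T$ of bounded length in the rescaled coordinates. If $A$ is large, this path stays at parabolic distance at least $\varrho/2$ from $(s,x)$. By (G), the derivatives of order $k$ of $G_{s,x}$ in the rescaled coordinates are at most $CR^k\varrho^{-d-k}$ along the path. Integrating $k$ times along it, we see that $G_{s,x}$ differs on $B$ from its Taylor polynomial of degree $k-1$ by at most $CR^k\varrho^{-d-k}$.

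By \eqref{bounded-test}, Jensen's inequality and \eqref{weight}, the contribution of the region to either integral is at most
$$Cw(t,y)R^{(\gamma+k)\beta}\int_{\varrho>AR}\varrho^{-(d+k)\beta}(1+\varrho)^{d+1}dxds .$$
The set $\{\varrho\leq r\}$ has volume at most $Cr^{d+2}$, and $(d+k)\beta>2d+3$. The last integral is therefore at most $CR^{d+2-(d+k)\beta}$, which gives the required bound. $\Box$

\subsection{Passing from one scale to the next}

Since $2\gamma>d+2$, we can fix $\delta\in(0,\eta\beta]$ such that $d+2+\delta<2\gamma$.

\begin{lemma}\label{l-step}
For $0<2r\leq R\leq R_0$,
$$\Theta(r)\leq C_1\Big(\frac rR\Big)^{2\gamma}\Theta(R)+C_1(1+M)R^{d+2+\delta}.$$
\end{lemma}

\noindent{\bf Proof:} Fix $(t,y)$, a state $S=(h,c)$, and a measure $\mu$ on $B_r(t,y)$ with $\|\mu\|\leq r^\gamma$. We write $O(\star)$ for any quantity whose modulus is at most $C(1+M)R^{d+2+\delta}w(t,y)$. Throughout, $j\in\{-1,0,1\}$.

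{\em Step 1.} Suppose that $t+R^2/2>T$. The estimate of the first integral in Lemma \ref{l-local}, with $\xi$ omitted and $t'$ replaced by $T$, gives $\int_t^T\int_\cO|G\mu|^\beta w\leq CR^{d+2+\eta\beta}w(t,y)$. By Lemma \ref{l-compare},
$$F_t(S+j[\mu])=e^{ij\mu(g)}F_t(S)+O(\star).$$
The second difference in $j$ of the main term has modulus at most $\mu(g)^2\leq CR^{2\gamma}w(t,y)$, which is $O(\star)$. This settles the case. From now on $t'=t+R^2/2\leq T$, and we use the notation of the previous subsection.

{\em Step 2. Splitting off the local noise.} Let $U=W\times\{0<|z|\leq R^\gamma\}$. Under a probability $Q$, let $\Pi^1$ and $\Pi^2$ be independent Poisson measures on $(t,T]\times\cO\times\bR_*$, whose intensities have densities $\frac141_U$ and $1-\frac141_U$ with respect to $ds\,dx\,\nu(dz)$. Put $\Pi=\Pi^1+\Pi^2$, and let $v$ be the field started from $(t,S)$. By \eqref{pairing}, the field and the state
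$$v'=v-G\xi,\qquad S'=S_{t'}-[\xi]$$
are functions of $\Pi^2$ alone, up to null sets. Let $b=a_n(v')$, and change the measure so that the compensator of $\Pi^2$ has density
$$1+(b-1)\theta-\tfrac141_U .$$
This is possible by Girsanov's theorem, since this density lies between $1/4$ and $n$, and agrees with the old one outside the support of $\theta$. The Radon--Nikodym derivative is a function of $\Pi^2$. Under the new measure $P$, therefore, $\Pi^1$ keeps its law and is independent of $S'$, while $\Pi$ has rate $b$.

The field started from $(t,S+j[\mu])$ is $v'+G\chi_j$, where $\chi_j=\xi+j\mu$. By (H), we have $|b-a_n(v'+G\chi_j)|\leq C_\sigma|G\chi_j|^\beta$. Lemma \ref{l-duhamel} and the first bound of Lemma \ref{l-local} now give
\begin{equation}\label{freeze}
F_t(S+j[\mu])=EF_{t'}(S'+[\chi_j])+O(\star).
\end{equation}

{\em Step 3. Keeping only the moments.} Put $\zeta=V(\mu)$, so that $|\zeta|\leq C(r/R)^\gamma$ and $\chi_j=e(X+j\zeta)+\chi_j^\sharp$. Consider the random function
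$$\Phi(x)=F_{t'}(S'+[e(x)]),\quad x\in\bR^l .$$
We apply Lemma \ref{l-compare} at time $t'$, for each outcome, with the perturbation $[\chi_j^\sharp]$. Using the last two bounds of Lemma \ref{l-local}, we obtain from \eqref{freeze} that
\begin{equation}\label{reduce}
F_t(S+j[\mu])=E\Phi(X+j\zeta)+O(\star).
\end{equation}

{\em Step 4. Smoothing.} There is a constant $c_1>0$ such that $\|e(x')\|\leq R^\gamma$ whenever $|x'|\leq c_1$. The measure $e(x')$ is carried by $B_R(t',y)$, and $w(t',y)\leq w(t,y)$. By the definition of $\Theta$,
$$|\Phi(x+x')+\Phi(x-x')-2\Phi(x)|\leq\Theta(R)w(t,y),\quad x\in\bR^l,\ |x'|\leq c_1 .$$
Since $X$ is independent of $\Phi$, Lemma \ref{l-smooth} applies conditionally on $\Pi^2$ and gives
$$\big|E\big[\Phi(X+\zeta)+\Phi(X-\zeta)-2\Phi(X)\big]\big|\leq C|\zeta|^2\Theta(R)w(t,y).$$
Together with \eqref{reduce}, this proves the lemma. $\Box$

\subsection{Proof of Theorem \ref{t-reg}}

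Choose $A_1\geq2$ such that $C_1A_1^{-2\gamma}\leq\frac12A_1^{-(d+2+\delta)}$, and let $\widetilde\Theta(r)=r^{-(d+2+\delta)}\Theta(r)$. Lemma \ref{l-step} with $R=A_1r$ gives
$$\widetilde\Theta(r)\leq\tfrac12\widetilde\Theta(A_1r)+C(1+M),\quad r\leq R_0/A_1 .$$
For $R_0/A_1\leq r\leq1$, Lemma \ref{l-rough} gives $\widetilde\Theta(r)\leq C(1+M)$. By iteration,
\begin{equation}\label{schauder}
\Theta(r)\leq C(1+M)r^{d+2+\delta},\quad 0<r\leq1 .
\end{equation}

Fix $t,S,y$, and consider the function $x\mapsto F_t(S+x[\delta_{(t,y)}])$ on $\bR$. Taking $r=z^{1/\gamma}$ in \eqref{schauder}, we see that its second differences with step $z\in(0,1]$ are at most
$$C(1+M)z^{\alpha+\delta/\gamma}w(t,y).$$
By Lemma \ref{l-rough}, they are also at most $C(1+M/\lambda)z^\beta w(t,y)$, for every $z>0$. We use the first bound for $z\leq z_0$ and the second for $z>z_0$, where $z_0\in(0,1)$. Since $\theta(y,\cdot)$ is either zero or an average of functions $\vartheta_\ve$, Lemma \ref{l-second} yields
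$$M\leq C_2(1+M)z_0^{\delta/\gamma}+C_2(1+M/\lambda)z_0^{\beta-\alpha},$$
where $C_2$ does not depend on $n$, $\lambda$ or $z_0$. Choose $z_0$ so that $C_2z_0^{\delta/\gamma}\leq1/4$, and then $\lambda$ so that $C_2z_0^{\beta-\alpha}\leq\lambda/4$. As $M$ is finite, we conclude that $M\leq(1+\lambda)/2$. $\Box$

\section{The main result}\label{s-main}

\begin{theorem}\label{main}
Assume \eqref{range}, {\rm (G)} and {\rm (H)}, and let $u_0$ be a bounded Borel function.

(a) Equation \eqref{eq} has a weak solution, and any two weak solutions have the same finite-dimensional distributions.

(b) Let $(u,Z)$ be a weak solution. For each $T>0$ and each real $g\in C_c^\infty((0,T)\times\cO)$, there is a constant $C$ with the following property. Let $Z'$ be a noise with the same law as $Z$, on any filtered probability space. Let $K\geq\inf\sigma$ be predictable, with $\sup_{\cO_T}EK^\alpha<\infty$, and let $v(t,x)=h_0(t,x)+\int G_{t,x}K\,dZ'$. Then
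$$\Big|Ee^{i\int gK\,dZ'}-Ee^{i\int g\sigma(u)\,dZ}\Big|\leq C\int_0^T\!\!\int_\cO\frac{E|K(s,y)^\alpha-\sigma(v(s,y))^\alpha|}{(1+|y|)^{d+1}}\,dyds .$$
\end{theorem}

\begin{example} (Heat and cable equations)
{\rm Let $\cO=\bR^d$ and $L=\partial_t-\frac12\Delta+c$ with $c\in\bR$. Then $G(t,x,y)=e^{-ct}(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}$, and (G) follows by differentiation. The theorem covers every $\alpha\in(0,2)$ if $d\leq2$, and every $\alpha<1+2/d$ if $d\geq3$.}
\end{example}

\begin{example} (Parabolic equations on bounded domains)
{\rm Let $L=\partial_t-\cL$ with Dirichlet conditions, where $\cL$ is a uniformly elliptic second-order operator with coefficients in $C^\infty(\overline\cO)$. The bound in (G) without derivatives is Aronson's estimate \cite{aronson68}. As a function of $(t,y)$, the Green function solves the adjoint equation and vanishes on the boundary. The local Schauder estimates up to the boundary (Chapter IV of \cite{LSU68}), applied on cylinders of radius comparable to $\sqrt t$, give the bounds on the derivatives.}
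\end{example}

\begin{example} (Rough coefficients)
{\rm For any $\ve\in(0,1)$, assumption (H) holds for
$$\sigma(u)=1+\sum_{j\geq0}2^{-j\ve}\big(1+\cos(2^ju)\big),$$
which is nowhere differentiable and is monotone on no interval. It also holds for the unbounded function $\sigma(u)=(1+|u|^\beta)^{1/\alpha}$ with $\beta<\alpha\wedge1$. If $\alpha\leq1$, it holds for every $\sigma$ with positive infimum that is globally H\"older continuous of some order less than one.}
\end{example}

\begin{remark}
{\rm Part (b) applies in particular to any solution of the equation with another Borel coefficient $\widetilde\sigma\geq\inf\sigma$. The left-hand side is then at most $C\sup|\widetilde\sigma^\alpha-\sigma^\alpha|$.

The proof of uniqueness does not use the fact that $\sigma$ depends on $u$ alone. It applies to any Borel function $\sigma(t,x,u)$ that satisfies (H) uniformly in $(t,x)$ and for which $\sigma(t,x,0)$ is bounded.}
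\end{remark}

\subsection{Proof of Theorem \ref{main}: uniqueness and stability}

Fix $T$ and $g$, and let $\lambda$ and $M_0$ be given by Theorem \ref{t-reg}. We write $F^n$ for the function \eqref{def-F}, and put
$$f_n=F_0^n(h_0,0).$$
These numbers depend only on the data of the equation and on $T$ and $g$.

{\em Step 1.} Let $K$, $Z'$ and $v$ be as in part (b), and put $Y(\varphi)=\int\varphi K\,dZ'$. Recall that $\inf\sigma=1$, so $K\geq1$. By \eqref{image}, $Y=I_\Pi$ for a point measure $\Pi$ whose compensator has density $K^\alpha$.

Let $b_n=K^\alpha\wedge n$. On an extension of the probability space, attach independent uniform marks to the points of the Poisson measure that defines $Z'$. We use them to keep each point $(s,y,z)$ of $\Pi$ with probability
$$\frac{1+(b_n(s,y)-1)\theta_n(y,z)}{K(s,y)^\alpha},$$
which lies in $[0,1]$ by \eqref{theta}. The retained points form a measure $\Pi_n$ with rate $b_n$. The compensator of the discarded points has density
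$$\ell_n=K^\alpha-1-(b_n-1)\theta_n .$$
This density is even in $z$, lies between $0$ and $K^\alpha$, and tends to $0$ pointwise. By \eqref{same}, Lemma \ref{l-moment} and dominated convergence,
\begin{equation}\label{approx}
E|Y(\varphi)-\langle\Pi_n,\varphi\rangle|^\beta=E|I_{\Pi-\Pi_n}(\varphi)|^\beta\longrightarrow0
\end{equation}
for every admissible $\varphi$.

Let $v_n$ be the field started from the state $(h_0,0)$ at time $0$ and driven by $\Pi_n$. Taking $\varphi=G_{s,y}$ in \eqref{approx}, we get $E|v(s,y)-v_n(s,y)|^\beta\to0$ for each $(s,y)$. By Lemma \ref{l-moment}, these expectations are bounded uniformly in $n$, $s$ and $y$.

{\em Step 2.} We have $|b_n-a_n(v_n)|\leq|K^\alpha-a(v)|+C_\sigma|v-v_n|^\beta$. Lemma \ref{l-duhamel}, with $t=0$ and $t'=T$, and Theorem \ref{t-reg} give
$$\big|Ee^{i\langle\Pi_n,g\rangle}-f_n\big|\leq M_0\int_{\cO_T}E\big(|K^\alpha-a(v)|+C_\sigma|v-v_n|^\beta\big)w\,dyds .$$
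The weight $w$ is integrable. By Step 1,
\begin{equation}\label{master}
\limsup_{n\to\infty}\big|Ee^{iY(g)}-f_n\big|\leq M_0\int_{\cO_T}E|K^\alpha-a(v)|\,w\,dyds .
\end{equation}

{\em Step 3.} Let $(u,Z)$ be a weak solution, and take $K=\sigma(u)$ and $Z'=Z$. Then $\sup_{\cO_T}EK^\alpha<\infty$ by (H), and $v$ is a modification of $u$. The right-hand side of \eqref{master} vanishes, so
\begin{equation}\label{identify}
Ee^{i\int g\sigma(u)\,dZ}=\lim_{n\to\infty}f_n .
\end{equation}
Part (b) follows from \eqref{master} and \eqref{identify}.

The right-hand side of \eqref{identify} is the same for all weak solutions. By \eqref{stable-moment}, the map $\varphi\mapsto\int\varphi\sigma(u)\,dZ$ is continuous in probability on $L^\alpha(\cO_T)$, a space in which $C_c^\infty((0,T)\times\cO)$ is dense. Hence the law of $\int\varphi\sigma(u)\,dZ$ is the same for all weak solutions, for every $\varphi\in L^\alpha(\cO_T)$. Taking for $\varphi$ a linear combination of the functions $G_{t,x}$ and using \eqref{mild}, we see that the finite-dimensional distributions of $u$ are uniquely determined. $\Box$

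\subsection{Proof of Theorem \ref{main}: existence}

We use Skorokhod's compactness method \cite{skorokhod65}.

{\em Step 1.} For $m\geq1$, let $u_m(t,x)=0$ for $t\leq0$, and
$$u_m(t,x)=h_0(t,x)+\int_0^t\int_\cO G(t-s,x,y)\,\sigma\big(u_m(s-1/m,y)\big)Z(ds,dy)$$
for $t>0$. This defines $u_m$ successively on time intervals of length $1/m$. At each stage the field is adapted and continuous in probability for $t>0$, by the estimate below, so we can choose a predictable version.

Fix $T$ and let $A_m=\sup_{\cO_T}E|u_m|^\beta$. We have $a(u)\leq C(1+|u|^\beta)$. By \eqref{stable-moment} and induction over the time intervals, $A_m$ is finite, and
$$A_m\leq C+C(1+A_m)^{\beta/\alpha}.$$
Since $\beta<\alpha$, it follows that $\sup_mA_m<\infty$. Using \eqref{stable-moment} again, we get $\sup_m\sup_{\cO_T}E|u_m|^q<\infty$ for all $q<\alpha$. In particular, the variables $\sigma(u_m(t,x))^\alpha$ are uniformly integrable. Moreover,
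$$E|u_m(t,x)-u_m(t',x')|^\beta\leq|h_0(t,x)-h_0(t',x')|^\beta+C\|G_{t,x}-G_{t',x'}\|_{L^\alpha(\cO_T)}^\beta .$$
By (G), the function $h_0$ is continuous for $t>0$. By (G) and Vitali's theorem, the map $(t,x)\mapsto G_{t,x}$ is continuous into $L^\alpha(\cO_T)$. Thus the fields $u_m$ are equicontinuous in probability on compact subsets of $(0,\infty)\times\cO$.

{\em Step 2.} Consider the following countable family of variables: the values of $u_m$ at dyadic points, and $Z(A)$ and $N(A\times\Gamma)$, where $A$ is a dyadic cube with closure in $(0,\infty)\times\cO$ and $\Gamma$ is a rational interval bounded away from $0$. Along a subsequence, their joint law converges.

In the limit we obtain a Poisson measure, the associated noise, and a field that extends to $(0,\infty)\times\cO$ by continuity in probability. We denote them by $N$, $Z$ and $u$. The moment bounds of Step 1 hold for $u$, by Fatou's lemma. Independence is preserved under convergence in law, so the points of $N$ after time $t$ are independent of $(u,N)$ up to time $t$. Hence $N$ is Poisson with respect to the augmented filtration generated by $(u,N)$. We choose a predictable version of $u$.

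{\em Step 3.} Fix a dyadic point $(t,x)$ and $\ve>0$. Approximate $G_{t,x}$ in $L^\alpha$ by a finite sum $\sum_i\varphi_i1_{A_i}$ over disjoint dyadic cubes, and then subdivide the cubes finely. Let $(t_i,x_i)$ be the lower corner of $A_i$. By \eqref{stable-moment}, the equicontinuity and the uniform integrability in Step 1, we can arrange that
$$P\Big(\Big|u_m(t,x)-h_0(t,x)-\sum_i\varphi_i\sigma(u_m(t_i,x_i))Z(A_i)\Big|>\ve\Big)\leq\ve$$
for all large $m$. The same inequality then holds with $u$ in place of $u_m$. For the same reasons, we can arrange that the sum formed with $u$ is within $\ve$ of $\int G_{t,x}\sigma(u)\,dZ$, with probability at least $1-\ve$. Letting $\ve\to0$ proves \eqref{mild} at dyadic points. Both sides are continuous in probability, so \eqref{mild} holds at every point. $\Box$

\appendix
\section{Some auxiliary results}\label{s-app}

The first lemma was used in the proof of Theorem \ref{t-reg}.

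\begin{lemma}\label{l-second}
Let $\Phi:\bR\to\mathbb{C}$ be bounded and Borel, and let $\omega$ be a Borel function such that $|\Phi(x+z)+\Phi(x-z)-2\Phi(x)|\leq\omega(z)$ for all $x\in\bR$ and $z>0$. Then, for every $\ve>0$,
$$\Big|\int(\Phi(z)-\Phi(0))\vartheta_\ve(z)\,\nu(dz)\Big|\leq C\int_0^\infty\omega(z)z^{-1-\alpha}dz,$$
where $C$ depends only on $\nu$.
\end{lemma}

\noindent{\bf Proof:} Let $\Psi(z)=\Phi(2z)-2\Phi(z)+\Phi(0)$, so that $|\Psi(z)|\leq\omega(|z|)$.

{\em Case 1.} $\alpha>1$. The image of $\nu$ under $z\mapsto2z$ is $2^\alpha\nu$, and $\kappa=2/(2^\alpha-2)$. Hence
$$(2^\alpha-2)\int(\Phi(z)-\Phi(0))\vartheta_\ve(z)\,\nu(dz)=\int_{|z|>\ve/2}\Psi(z)\,\nu(dz).$$

{\em Case 2.} $\alpha<1$. Since $\Phi$ is bounded, a telescoping sum gives
$$\Phi(z)-\Phi(0)=-\sum_{j\geq0}2^{-j-1}\Psi(2^jz).$$
Moreover, $\int|\Psi(2^jz)|\nu(dz)=2^{j\alpha}\int|\Psi|\,d\nu$ and $\sum_j2^{j(\alpha-1)}<\infty$.

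{\em Case 3.} $\alpha=1$. By symmetry, the integral equals
$$\frac12\int_{|z|>\ve}(\Phi(z)+\Phi(-z)-2\Phi(0))\,\nu(dz).$$
In each case the claim follows. $\Box$

\medskip
The second lemma concerns the vector $X=V(\xi)$ of Section \ref{s-reg}.

\begin{lemma}\label{l-smooth}
Let $c_1>0$, and let $\Phi:\bR^l\to\mathbb{C}$ be bounded and Borel. Suppose that
$$|\Phi(x+x')+\Phi(x-x')-2\Phi(x)|\leq A,\quad x\in\bR^l,\ |x'|\leq c_1 .$$
Then $|E[\Phi(X+\zeta)+\Phi(X-\zeta)-2\Phi(X)]|\leq CA|\zeta|^2$ for all $\zeta\in\bR^l$, where $C$ depends only on $c_1$ and the law of $X$.
\end{lemma}

\noindent{\bf Proof:} {\em Step 1.} We show that $X$ has a density in the Schwartz class. Write $P=(P_1,\ldots,P_l)$, viewed as a function on $W_1$. For $\tau\in\bR^l$, we have $Ee^{i\tau\cdot X}=e^{\psi(\tau)}$, where
$$\psi(\tau)=\frac14\int_{W_1}\int_{|z|\leq1}\big(e^{iz\tau\cdot P}-1-iz\tau\cdot P\big)\nu(dz)\,dsdx .$$
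The monomials are bounded and linearly independent on $W_1$. Hence there is $c>0$ such that, for every $\tau$, we have $|\tau\cdot P|\geq c|\tau|$ on a subset of $W_1$ of measure at least $c$. Also
$$\int_{|z|\leq1}(1-\cos zr)\,\nu(dz)\geq c'|r|^\alpha,\quad|r|\geq1 .$$
It follows that ${\rm Re}\,\psi(\tau)\leq-c''|\tau|^\alpha$ for large $|\tau|$. Since the jumps are bounded, $\psi$ is smooth and its derivatives grow at most linearly. Thus $e^\psi$ is a Schwartz function, and so is the density $f$ of $X$.

{\em Step 2.} Let $\phi$ be a smooth even probability density supported in the ball of radius $c_1$. Write $\Phi=\Phi_1+\Phi_2$ with $\Phi_1=\Phi*\phi$. The functions $\partial_i\partial_j\phi$ are even and have integral zero, so
\begin{align*}
\Phi_2(x)&=-\frac12\int\big(\Phi(x+x')+\Phi(x-x')-2\Phi(x)\big)\phi(x')\,dx',\\
\partial_i\partial_j\Phi_1(x)&=\frac12\int\big(\Phi(x+x')+\Phi(x-x')-2\Phi(x)\big)\partial_i\partial_j\phi(x')\,dx'.
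\end{align*}
Therefore $|\Phi_2|\leq A/2$ and $|\partial_i\partial_j\Phi_1|\leq CA$. By Taylor's formula, the contribution of $\Phi_1$ is at most $CA|\zeta|^2$. That of $\Phi_2$ is at most
$$\frac A2\,\|f(\cdot+\zeta)+f(\cdot-\zeta)-2f\|_{L^1}\leq CA|\zeta|^2 .$$
$\Box$

\end{document}
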